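\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sobolev inequality for heat semigroup Besov classes\\
on Dirichlet spaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $L^p$ Sobolev inequality, $p\ge1$,
obtained on Dirichlet spaces by Alonso Ruiz, Baudoin, Chen, Rogers,
Shanmugalingam and Teplyaev. The heat kernel bound is used only to see that half
of the mass of the kernel falls outside a level set. The semigroup is never
applied to the function, and no pseudo-Poincar\'e inequality, interpolation
theorem or weak type inequality is needed. We also show that the dyadic
truncation can be replaced by a cut at a single level.
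\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Motivation}

For $1\le p<n$ and $q=\frac{np}{n-p}$, the Sobolev inequality bounds the $L^q$
norm of a test function on $\mathbb R^n$ by the $L^p$ norm of its gradient.
Varopoulos \cite{Var} showed that the case $p=2$ holds on a Dirichlet space as
soon as the heat kernel $p_t(x,y)$ is bounded by a multiple of $t^{-n/2}$, $n>2$.
To reach other values of $p$ on spaces that may have no gradient, the authors of
\cite{ABCRST} introduced the seminorm
\[
\|f\|_{p,\alpha}=\sup_{t>0}t^{-\alpha}
\left(\int_X\int_X|f(x)-f(y)|^p\,p_t(x,y)\,d\mu(x)\,d\mu(y)\right)^{1/p}.
\]
Their main result \cite[Theorems 1.1 and 6.9]{ABCRST} is the following, to which
we have added an explicit constant.

\begin{theorem}\label{main}
Let $(X,\mu,\mathcal E,\mathcal F)$ be a Dirichlet space with a conservative
semigroup $\{P_t\}_{t\ge0}$. Let $p\ge1$ and $\alpha,\beta>0$ satisfy
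$p\alpha<\beta$.
\begin{enumerate}
\item Suppose that the semigroup has a measurable heat kernel and that there is
$C>0$ such that, for each $t>0$,
\begin{equation}\label{kernel}
p_t(x,y)\le Ct^{-\beta}\qquad\text{for $\mu\times\mu$-a.e. }(x,y).
\end{equation}
\item Suppose that there is $A>0$ such that, whenever $f\in L^p(X,\mu)$ and
$\|f\|_{p,\alpha}<\infty$,
\begin{equation}\label{P}
\|f\|_{p,\alpha}\le A\liminf_{t\to0}t^{-\alpha}
\left(\int_X\int_X|f(x)-f(y)|^p\,p_t(x,y)\,d\mu(x)\,d\mu(y)\right)^{1/p}.
\end{equation}
\end{enumerate}
Then, with $q=\frac{p\beta}{\beta-p\alpha}$, every $f\in L^p(X,\mu)$ satisfies
\[
\|f\|_{L^q(X,\mu)}\le 4^{q/p}(2C)^{\alpha/\beta}A\,\|f\|_{p,\alpha}.
\]
\end{theorem}

Conservativeness is a standing assumption in \cite{ABCRST}, so the hypotheses and
the range of exponents are unchanged.

The proofs known to us all follow the method of Bakry, Coulhon, Ledoux and
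Saloff-Coste \cite{BCLS}. One writes $f=(f-P_tf)+P_tf$, estimates the first term
by a pseudo-Poincar\'e inequality and the second by ultracontractivity, and
obtains a weak Gagliardo--Nirenberg inequality. In \cite{ABCRST}, one dyadic
truncation turns this into a weak Sobolev inequality, and a second one into the
strong inequality. The later versions in \cite{AB21,Bau,AB25,ABC} appeal to the
general theorems of \cite{BCLS}, see also \cite{SC}. There one truncation can
suffice, but it produces a nonlinear recursion between consecutive level sets,
which has to be summed with H\"older's inequality and then absorbed.

We do not smooth $f$, and no recursion appears. Normalize $\|f\|_{L^q}=1$. A set
$\{f>\lambda\}$ then has measure at most $\lambda^{-q}$, so at the time given by
$t^\beta=2C\lambda^{-q}$ it carries at most half of the mass of $p_t(x,\cdot)$.
If $h$ vanishes outside this set, the pairs with $h(y)=0$ already bound
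$\int|h(x)-h(y)|^pp_t(x,y)\,d\mu(y)$ from below by $\frac12|h(x)|^p$. Applied to
the part of $f$ between the heights $\lambda$ and $2\lambda$, this gives an
estimate in which $\lambda$ cancels. The theorem is the sum of these estimates
over $\lambda=2^k$.

\subsection*{Structure of the paper}

Section~\ref{prelim} fixes the notation. The entire proof of Theorem~\ref{main}
is contained in Sections~\ref{oneslice} and~\ref{sum}, and it quotes no result
from the literature. Section~\ref{cut} is optional. It gives a slightly longer
ending, which uses a single level $\lambda$ and no dyadic decomposition.

We close with the sources of the ideas. Truncation between consecutive levels
goes back to Maz'ya \cite{Maz}, and its combination with \eqref{P} and the
superadditivity of the $\liminf$ is from \cite{ABCRST}. Choosing the time as a
function of the level, so that a single summation is enough, is a device of
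Ledoux \cite{Led03}, who uses it with pseudo-Poincar\'e inequalities. Estimating
the mass of the kernel that leaves a set is how isoperimetric inequalities are
proved in \cite{Led96} and \cite[Proposition 6.5]{ABCRST}. It is also the basis
of the proof by Savin and Valdinoci of the fractional Sobolev inequality
\cite{SV}, see \cite[Section 6]{DPV}. For us it yields an inequality of
Faber--Krahn type, and such inequalities are known to imply Sobolev inequalities
\cite{Car,BCLS}. Thus the devices of Section~\ref{sobolev} are classical, and our
contribution there is the direct route from \eqref{kernel} to the theorem. We
have not seen the argument of Section~\ref{cut} elsewhere. It is modelled on the
use of strict subadditivity in concentration-compactness \cite{Lio}.

\section{Preliminaries}\label{prelim}

Throughout, the hypotheses of Theorem~\ref{main} are in force and $\mu$ is
$\sigma$-finite. We write $\|\cdot\|_r$ for the norm of $L^r(X,\mu)$, and note
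that
\begin{equation}\label{exponents}
\frac1p-\frac1q=\frac\alpha\beta,\qquad\text{that is,}\qquad
q-p=\frac{pq\alpha}{\beta}.
\end{equation}

\subsection{Heat kernel}

The semigroup is symmetric, Markovian and conservative. Hence, for each $t>0$
and almost everywhere,
\begin{equation}\label{markov}
p_t(x,y)=p_t(y,x)\ge0,\qquad \int_Xp_t(x,y)\,d\mu(y)=1.
\end{equation}
Nothing else about the Dirichlet space is used in the proof.

\subsection{Besov seminorms}

Set
\[
E_t(f)=t^{-p\alpha}\int_X\int_X|f(x)-f(y)|^p\,p_t(x,y)\,d\mu(x)\,d\mu(y),
\qquad V(f)=\liminf_{t\to0}E_t(f),
\]
so that $V(f)\le\sup_{t>0}E_t(f)=\|f\|_{p,\alpha}^p$. Let
$\mathbf B^{p,\alpha}(X)$ be the set of $f\in L^p(X,\mu)$ for which this supremum
is finite. Assumption \eqref{P} says that $\|f\|_{p,\alpha}^p\le A^pV(f)$ on
$\mathbf B^{p,\alpha}(X)$. If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then
$|\phi\circ f|\le|f|$ and $E_t(\phi\circ f)\le E_t(f)$. In particular, the
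truncations below preserve $\mathbf B^{p,\alpha}(X)$ and do not increase the
seminorm.

\section{Sobolev inequality}\label{sobolev}

In this section we estimate one slice of a function, using \eqref{kernel}, and
then add up the slices, using \eqref{P}.

\subsection{Estimate for one slice}\label{oneslice}

\begin{lemma}\label{slice}
Let $f\in L^p(X,\mu)$ be non-negative with $\|f\|_q=1$. For $\lambda>0$, the
function $h=(f-\lambda)_+\wedge\lambda$ satisfies
\[
\int_Xh^q\,d\mu\le(2C)^{p\alpha/\beta}\,\|h\|_{p,\alpha}^p .
\]
\end{lemma}

\begin{proof}
The function $h$ vanishes outside $\Omega=\{f>\lambda\}$, and
$\mu(\Omega)\le\lambda^{-q}$. Define $t$ by $t^\beta=2C\lambda^{-q}$. By
\eqref{kernel} and \eqref{markov}, for a.e.\ $x$,
\[
\int_{\Omega^c}p_t(x,y)\,d\mu(y)\ge1-Ct^{-\beta}\mu(\Omega)\ge\frac12 .
\]
Keeping in $E_t(h)$ only the pairs with exactly one point in $\Omega$, we get
\[
t^{p\alpha}\|h\|_{p,\alpha}^p
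\ge2\int_\Omega h(x)^p\int_{\Omega^c}p_t(x,y)\,d\mu(y)\,d\mu(x)
\ge\int_Xh^p\,d\mu .
\]
Finally $h^q\le\lambda^{q-p}h^p$, and
$\lambda^{q-p}t^{p\alpha}=(2C)^{p\alpha/\beta}$ by \eqref{exponents}.
\end{proof}

\subsection{Summing the slices}\label{sum}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We may assume that $f\in\mathbf B^{p,\alpha}(X)$ and $f\ne0$. By monotone
convergence it is enough to treat $|f|\wedge n$, which belongs to
$L^p\cap L^\infty\subset L^q$. By homogeneity, we may therefore assume that
$f\ge0$ and $\|f\|_q=1$. Let $f_k=(f-2^k)_+\wedge2^k$ for $k\in\mathbb Z$.

The number $|f_k(x)-f_k(y)|$ is the length of the part of $[2^k,2^{k+1}]$ lying
between $f(x)$ and $f(y)$. These lengths add up to $|f(x)-f(y)|$. Since $p\ge1$,
it follows that $\sum_kE_t(f_k)\le E_t(f)$ for all $t$, and so
$\sum_kV(f_k)\le V(f)$ by Fatou's lemma.

Where $2^{k+1}<f\le2^{k+2}$ we have $f_k=2^k$, so that $f^q\le4^q\sum_kf_k^q$.
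Lemma~\ref{slice} and \eqref{P}, applied to each $f_k$, now give
\[
4^{-q}\le\sum_k\int_Xf_k^q\,d\mu
\le(2C)^{p\alpha/\beta}A^p\sum_kV(f_k)
\le(2C)^{p\alpha/\beta}A^p\,\|f\|_{p,\alpha}^p .
\]
As $\|f\|_q=1$, this is the required inequality.
\end{proof}

\begin{remark}
The weak Sobolev inequality \cite[Theorem 6.3]{ABCRST}, which does not assume
\eqref{P}, also follows from the proof of Lemma~\ref{slice}. Let
$M=\sup_{s>0}s\,\mu(\{|f|>s\})^{1/q}$. As above, we reduce to a bounded $f\ge0$
with $M=1$. The bound $\mu(\Omega)\le\lambda^{-q}$ still holds, and $h=\lambda$
on $\{f>2\lambda\}$. Hence
$\lambda^q\mu(\{f>2\lambda\})\le(2C)^{p\alpha/\beta}\|f\|_{p,\alpha}^p$. The
supremum over $\lambda$ yields
$M\le2^{q/p}(2C)^{\alpha/\beta}\|f\|_{p,\alpha}$.
\end{remark}

\section{Cutting at a single level}\label{cut}

In this section we deduce the Sobolev inequality from Lemma~\ref{slice} without
any summation. Cut an almost extremal function into a lower and an upper part of
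equal norm. Since $q>p$, the pointwise maximum of the two parts falls short of the
full norm by a fixed factor. The rest must come from their pointwise minimum,
which is a single slice.

\begin{proposition*}
\end{proposition*}
```

Correction: the source above was cut off at the start of Section 4. The text below replaces its last two lines (the empty `proposition*` environment) and completes the document.

```latex
\begin{theorem}
Let $c=(2C)^{p\alpha/\beta}A^p$. For every $f\in\mathbf B^{p,\alpha}(X)$,
\[
\|f\|_q^p\le c\,\bigl(1-2^{-\alpha/\beta}\bigr)^{-q}\,\|f\|_{p,\alpha}^p .
\]
\end{theorem}

\begin{proof}
As before, it suffices to treat the class $\mathcal C$ of bounded non-negative
functions in $\mathbf B^{p,\alpha}(X)$, and we may assume
$\mathcal C\neq\{0\}$. Fix $\varepsilon>0$ and set
\[
W(g)=V(g)+\varepsilon\|g\|_p^p+\varepsilon\|g\|_\infty^p,\qquad
S=\inf\{W(g):g\in\mathcal C,\ \|g\|_q=1\}.
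\]
Since $\|g\|_q\le\max\{\|g\|_p,\|g\|_\infty\}$, we have
$\varepsilon\le S<\infty$.

Let $g\in\mathcal C$ with $\|g\|_q=1$. By dominated convergence and the
intermediate value theorem, there is $\lambda\in(0,\|g\|_\infty)$ for which
$u=g\wedge\lambda$ and $v=(g-\lambda)_+$ have the same $L^q$ norm $b$. We have
$u+v=g$, $\|u\|_\infty+\|v\|_\infty=\|g\|_\infty$, and
\[
|u(x)-u(y)|+|v(x)-v(y)|=|g(x)-g(y)|.
\]
As $p\ge1$ and the $\liminf$ is superadditive, it follows that
\[
W(g)\ge W(u)+W(v)\ge2Sb^p .
\]
Moreover $u\wedge v=(g-\lambda)_+\wedge\lambda$, so Lemma~\ref{slice} and
\eqref{P} give
$\|u\wedge v\|_q^q\le(2C)^{p\alpha/\beta}\|g\|_{p,\alpha}^p\le cW(g)$.
Writing $g=u\vee v+u\wedge v$ and using \eqref{exponents}, we obtain
\[
1\le2^{1/q}b+\bigl(cW(g)\bigr)^{1/q}
\le2^{-\alpha/\beta}\left(\frac{W(g)}{S}\right)^{1/p}+\bigl(cW(g)\bigr)^{1/q}.
\]
Along a sequence with $W(g)\to S$, this yields $cS\ge(1-2^{-\alpha/\beta})^q$.
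Thus $\|f\|_q^p\le c\,(1-2^{-\alpha/\beta})^{-q}\,W(f)$ for all
$f\in\mathcal C$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
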